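\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZO}{\{0,1\}}
\newcommand{\Search}{\mathrm{Search}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\title{Random $(\log n)$-CNFs are Hard for Randomized Communication:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riazanov, Sofronova, Sokolov and Yuan proved that two randomized players need $\Omega(n)$ bits of
communication to find a falsified clause in a random $n$-variable CNF of width at least $c\log n$.
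We give a short, elementary proof of their theorem. A single moment estimate replaces
density-restoring partitions, subcube-like protocols and expander closures.
\end{abstract}

\section{Introduction}

The subject of this paper is the following communication problem.

\begin{definition}[\cite{LNNW95}]
Let $\varphi$ be an unsatisfiable CNF whose variables are split into two sets $X$ and $Y$. In the
\emph{Falsified Clause Search Problem} $\Search_\varphi$, Alice holds $x\in\ZO^X$, Bob holds
$y\in\ZO^Y$, and they must name a clause $C$ of $\varphi$ with $C(x,y)=0$.
\end{definition}

Interest in this problem comes mainly from two directions.

\paragraph{Proof complexity.}
In many proof systems, a short tree-like refutation of $\varphi$ yields a cheap randomized protocol
for $\Search_\varphi$. Communication lower bounds therefore give size lower bounds for tree-like
Cutting Planes~\cite{IPU94}, threshold systems~\cite{BPS07} and resolution over
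parities~\cite{IS20}.

\paragraph{Circuit complexity.}
The problem $\Search_\varphi$ reduces to the monotone Karchmer--Wigderson game of a function built
from $\varphi$. This is the source of strong lower bounds for monotone formulas and
circuits~\cite{GP18,GGKS20}.

\subsection{Random CNF}

Most formulas in these applications are designed with the lower bound in mind. Random formulas are
the standard example of hard instances that come with no such design.

\begin{definition}
For $\Delta\le n$, a formula $\bm\varphi\sim\mathfrak F(m,n,\Delta)$ consists of $m$ independent
clauses. Each is uniform among the clauses on exactly $\Delta$ of the $n$ variables.
\end{definition}

Once $m\ge n2^\Delta$, the expected number of satisfying assignments is at most $(2/e)^n$, so
$\bm\varphi$ is unsatisfiable with high probability (whp). Random formulas are known to be hard for
resolution~\cite{CS88} and, at logarithmic width, for Cutting Planes~\cite{HP17,FPPR22,Sok24}.
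Riazanov, Sofronova, Sokolov and Yuan established their hardness for randomized communication.

\begin{theorem}[{\cite[Theorem~4]{RSSY25}}]\label{thm:main}
Let $c$ be a sufficiently large constant, $\Delta\ge c\log n$ and $m=O(n2^\Delta)$. Sample
$\bm\varphi\sim\mathfrak F(m,n,\Delta)$ and a uniformly random partition $\bm X\sqcup\bm Y$ of its
variables. Then whp $\Search_{\bm\varphi}$ has randomized communication complexity $\Omega(n)$.
\end{theorem}

We give a new proof for the whole range $c\log n\le\Delta\le n$. It shows that whp every protocol
with at most $2^{-14}n$ bits finds a clause falsified by a uniformly random input with probability
only $2^{-\Omega(\Delta)}$. (In this form the statement does not need $\bm\varphi$ to be
unsatisfiable.) The only outside result we use is Hoeffding's inequality.

Two further statements follow in a few lines each; neither is needed for Theorem~\ref{thm:main}.
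The lower bound holds for \emph{all} partitions with $|X|,|Y|\ge n/3$ simultaneously
(Appendix~\ref{app:all}), and we recover the bound of~\cite{RSSY25} for arbitrary expanders
(Appendix~\ref{app:expander}).

\subsection{Prior Results and Technique}

Randomized lower bounds for $\Search_\varphi$ were first obtained by reductions from set
disjointness. These rely on a gadget composed into the formula~\cite{HN12,GP18} or on symmetries of
the formula~\cite{IR21}. Yang and Zhang~\cite{YZ24} instead analysed protocols directly, using the
density-restoring partitions of~\cite{GPW20}. G\"o\"os, Gur, Jain and Li~\cite{GGJL25} packaged this
method as a conversion of any protocol into a \emph{subcube-like} one. The same framework was
recently applied to clique formulas~\cite{dREGJR26}.

The only previous proof of Theorem~\ref{thm:main} that we know is that of~\cite{RSSY25}, and it
also uses this framework. It makes the protocol subcube-like, controls the number of fixed
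variables by an entropy potential and an adaptive Bernstein inequality, and builds nested expander
closures along the protocol tree. It then examines the first node at which a clause enters a
closure.

We keep this last idea, but apply it to the original protocol and omit the three steps that prepare
for it. The argument runs as follows.
\begin{enumerate}
\item As in~\cite{HP17,FPPR22,Sok24,RSSY25}, we discard the clauses that are split very unevenly.
  Every other clause has a long half on Alice's side and a long half on Bob's.
\item Call a half \emph{heavy} at a node of the protocol if, given that the node is reached, it is
  false with probability above a threshold $\tau=2^{-\Omega(\Delta)}$. We show that in a large
  rectangle, the \emph{expected number of false heavy halves} of each player is at most $n$
  (Lemma~\ref{lem:heavy}).
\item No half is heavy at the root, and both halves of a good answer are heavy at the leaf. The
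  players speak one at a time, so at some node in between exactly one half is heavy. By the
  previous step, the probability that any such clause is false is at most $2n\tau$ per round. This
  is negligible even after summing over $n$ rounds.
\end{enumerate}

The second step is what removes the machinery. Counting the heavy halves would not work: a union of
about $1/\tau$ subcubes can make about $1/\tau$ halves heavy, which cancels the factor $\tau$ gained
from the other player. Their total probability, however, is small in \emph{every} large set, so
there is no need to decompose the set first.

The tools in that step are standard. Bounding the number of events that occur through a binomial
moment is the method of~\cite{SSS95}; see also~\cite{IK10}. Thresholding probabilities conditioned
on the transcript is in the spirit of the heavy queries used to attack key
agreement~\cite{BM09}.

\section{Notation and Tools}

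Logarithms are binary, random objects are bold, and $\bm x\sim S$ means that $\bm x$ is uniform in
$S$. We write $\mu(S)$ for the density of $S$ in its ambient cube. Clauses are indexed, and equal
clauses with different indices are counted separately.

A randomized protocol is a distribution over deterministic ones. By averaging, it suffices to bound
the success probability of deterministic protocols on a uniform input, so from now on protocols are
deterministic. A protocol is a binary tree with outputs at the leaves; we delete the nodes that no
input reaches. The inputs that reach a node $v$ form a rectangle
$R_v=S_v\times T_v\subseteq\ZO^X\times\ZO^Y$. Nodes of the same depth have disjoint rectangles. If
$v$ is a child of $u$, then $R_v\subseteq R_u$, and $S_v=S_u$ or $T_v=T_u$.

\begin{fact}[Hoeffding~\cite{Hoe63}]\label{fact:hoeffding}
Draw $\Delta$ uniformly random elements, with or without replacement, from a set in which a
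fraction $p$ is marked. For $t\ge0$, the probability of drawing at most $(p-t)\Delta$ marked
elements is at most $e^{-2t^2\Delta}$.
\end{fact}

We need only a weak form of expansion, which concerns single clauses and sets of one fixed size.

\begin{definition}
Let $r\ge1$ be an integer and $w>0$. A family of clauses is \emph{$(r,w)$-wide} if each of its
clauses has at least $w$ variables, and any $r$ of them together have at least $rw$ distinct
variables.
\end{definition}

For random formulas this will follow from the usual union bound for expansion
(compare~\cite{FPPR22,Sok24}). Throughout the paper, $\eps\coloneqq2^{-12}$.

\begin{lemma}\label{lem:sparse}
Let $m\le2^{3\Delta/2}$ and $r=\lceil4n/\Delta\rceil$. With probability at least $1-2^{-n}$ over
$\bm\varphi\sim\mathfrak F(m,n,\Delta)$, for every set $U$ of at most $\eps n$ variables, fewer than
$r$ clauses have at least $\Delta/4$ variables in $U$.
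\end{lemma}

\begin{proof}
Fix $U$, let $j=\lceil\Delta/4\rceil$, and draw the variables of a clause one by one. Any $j$
specified draws all land in $U$ with probability at most $(|U|/n)^j$. So the clause has at least
$j$ variables in $U$ with probability at most
$\binom\Delta j\eps^j\le2^\Delta\cdot2^{-3\Delta}=2^{-2\Delta}$. A union bound over $U$ and over
sets of $r$ clauses bounds the failure probability by
$2^nm^r2^{-2\Delta r}\le2^{n-\Delta r/2}\le2^{-n}$.
\end{proof}

\section{Refuting Bipartite CNFs}

The core of the proof is a statement about fixed formulas in which both players hold a substantial
part of every clause.

\begin{theorem}\label{thm:bipartite}
For $i\in I$ let $C_i=A_i\lor B_i$, where $(A_i)_{i\in I}$ is an $(r,w)$-wide family of clauses over
$X$ and $(B_i)_{i\in I}$ is an $(r,w)$-wide family of clauses over $Y$. Let $\Pi$ be a protocol of
depth at most $d$, where $1\le d\le rw/4$. Then, for a uniform input $(\bm x,\bm y)$,
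\[
  \Pr\bigl[\Pi(\bm x,\bm y)\text{ is a clause }C_i,\ i\in I,\text{ with }C_i(\bm x,\bm y)=0\bigr]
  \le 6dr^2\,2^{-w/2}+2^{-rw/4}.
\]
\end{theorem}

We call $A_i$ and $B_i$ the \emph{halves} of $C_i$. Section~\ref{sec:derive} deduces
Theorem~\ref{thm:main} from Theorem~\ref{thm:bipartite}. Section~\ref{sec:heavy} contains the moment
estimate, and Section~\ref{sec:proof} uses it to prove Theorem~\ref{thm:bipartite}.

\subsection{Deriving Theorem~\ref{thm:main} from Theorem~\ref{thm:bipartite}}\label{sec:derive}

Given a partition $X\sqcup Y$, call a clause \emph{balanced} if it has at least $\Delta/4$ variables
on each side.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\ge2^{18}$. For large $n$ we have $m\le n^22^\Delta\le2^{1.005\Delta}$. Put
$r=\lceil4n/\Delta\rceil$ and $w=\eps n/r$. Since $5\le\Delta\le n$, we have
$4n/\Delta\le r\le5n/\Delta\le n$, and hence $\eps\Delta/5\le w\le\Delta/4$.

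By Fact~\ref{fact:hoeffding}, a fixed clause is unbalanced under a random partition with
probability at most $2e^{-\Delta/8}\le2\cdot2^{-0.18\Delta}$. The expected number of unbalanced
clauses is thus at most $2\cdot2^{0.825\Delta}$, and by Markov's inequality whp there are at most
$2^{0.9\Delta}$ of them. Fix a formula and a partition for which this bound and the conclusion of
Lemma~\ref{lem:sparse} both hold. Consider any protocol of depth at most
$\eps n/4=2^{-14}n$, run on a uniform input.

\emph{Unbalanced clauses.} Each clause is false with probability $2^{-\Delta}$. So the probability
that the input falsifies any unbalanced clause at all is at most $2^{-0.1\Delta}$.

\emph{Balanced clauses.} Their $X$-halves form an $(r,w)$-wide family. Indeed, each has at least
$\Delta/4\ge w$ variables, and if $r$ of them had fewer than $rw=\eps n$ variables in total, these
variables would form a set $U$ contradicting Lemma~\ref{lem:sparse}. The same holds for the
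$Y$-halves. By Theorem~\ref{thm:bipartite}, the protocol outputs a falsified balanced clause with
probability at most
\[
  6n^3\,2^{-\eps\Delta/10}+2^{-\eps n/4}\le7\cdot2^{-\eps\Delta/20},
\]
where we used $n^3\le2^{3\Delta/c}\le2^{\eps\Delta/20}$ and $\Delta\le n$.

Altogether the protocol succeeds with probability at most $8\cdot2^{-\eps\Delta/20}=o(1)$.
\end{proof}

\subsection{Heavy clauses of a large set}\label{sec:heavy}

For the rest of this section, let
\[
  \tau\coloneqq2r\,2^{-w/2}.
\]

\begin{lemma}\label{lem:heavy}
Let $(A_i)_{i\in I}$ be an $(r,w)$-wide family of clauses over $X$, and let $S\subseteq\ZO^X$ have
density $\mu(S)\ge2^{-rw/2}$. Write $p_i\coloneqq\Pr_{\bm x\sim S}[A_i(\bm x)=0]$. Then
\[
  \sum_{i\,:\,p_i>\tau}p_i\le r.
\]
\end{lemma}

\begin{proof}
Let $L\coloneqq\lfloor2^{w/2}\rfloor$. We first show that
\begin{equation}\label{eq:small}
  \sum_{i\in H}p_i\le r\qquad\text{for every }H\subseteq I\text{ with }|H|\le L.
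\end{equation}
Let $\bm Z$ be the number of $i\in H$ such that $\bm x\sim S$ falsifies $A_i$. Falsifying $r$ given
clauses determines at least $rw$ variables, so it happens with probability at most
$2^{-rw}/\mu(S)\le2^{-rw/2}$. Summing over the $r$-element subsets of $H$ gives
\[
  \Exp\binom{\bm Z}{r}\le L^r\,2^{-rw/2}\le1.
\]
Every integer $z\ge0$ satisfies $z\le r-1+\binom zr$: this is clear for $z<r$, and otherwise
$z-r+1$ of the $r$-element subsets of $\{1,\dots,z\}$ contain $\{1,\dots,r-1\}$. Hence
$\sum_{i\in H}p_i=\Exp\bm Z\le r$, which is~\eqref{eq:small}.

Since $L\ge2^{w/2}/2$, any $L$ indices with $p_i>\tau$ would have $\sum p_i>L\tau\ge r$,
contradicting~\eqref{eq:small}. So there are fewer than $L$ such indices, and~\eqref{eq:small}
applies to the set of all of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bipartite}}\label{sec:proof}

For a node $v$ of $\Pi$ and $i\in I$, let
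\[
  p_i(v)\coloneqq\Pr_{\bm x\sim S_v}[A_i(\bm x)=0],\qquad
  q_i(v)\coloneqq\Pr_{\bm y\sim T_v}[B_i(\bm y)=0].
\]
Since $R_v$ is a rectangle, $C_i$ is false with probability $p_i(v)q_i(v)$ given that $v$ is
reached. We say that $A_i$ is \emph{heavy} at $v$ if $p_i(v)>\tau$, and that $B_i$ is heavy at $v$
if $q_i(v)>\tau$. The clause $C_i$ is \emph{lopsided} at $v$ if exactly one of its halves is heavy
there. Finally, $v$ is \emph{large} if $\mu(R_v)\ge2^{-rw/2}$.

\begin{claim}
If on input $(x,y)$ the protocol outputs a falsified clause $C_i$, then one of the following events
occurs.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The leaf reached is not large.
\item The output clause is false, and neither of its halves is heavy at the leaf reached.
\item The execution visits a large non-root node $v$, and $(x,y)$ falsifies some clause that is
  lopsided at $v$.
\end{enumerate}
\end{claim}

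\begin{proof}
Suppose that (a) and (b) fail. Then all nodes on the execution path are large, and there is a first
node $v$ on the path at which a half of $C_i$ is heavy. It is not the root, where
$p_i,q_i\le2^{-w}\le\tau$. Only one of $S_v,T_v$ can differ from the corresponding set at the parent
of $v$, so the other half of $C_i$ is still not heavy. Thus $C_i$ is lopsided at $v$.
\end{proof}

It remains to bound the probabilities of the three events. There are at most $2^d$ leaves, so (a)
has probability at most $2^d\cdot2^{-rw/2}\le2^{-rw/4}$. Given any leaf $\ell$, event (b) either is
impossible or has probability $p_i(\ell)q_i(\ell)\le\tau$, where $C_i$ is the label of $\ell$. So
(b) has probability at most $\tau$.

For (c), let $v$ be large. Then $S_v$ and $T_v$ both have density at least $2^{-rw/2}$, and
Lemma~\ref{lem:heavy} applies to each. Given that $v$ is reached, the probability that some
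clause lopsided at $v$ is false is at most
\[
  \sum_{i\,:\,C_i\text{ lopsided at }v}p_i(v)q_i(v)
  \;\le\;\tau\sum_{i\,:\,p_i(v)>\tau}p_i(v)\;+\;\tau\sum_{i\,:\,q_i(v)>\tau}q_i(v)
  \;\le\;2r\tau.
\]
The rectangles at each depth are disjoint, so $\sum_{v\ne\mathrm{root}}\mu(R_v)\le d$. Hence (c) has
probability at most $2dr\tau$. The three bounds add up to at most
\[
  2^{-rw/4}+(1+2dr)\tau\le2^{-rw/4}+6dr^2\,2^{-w/2},
\]
which proves Theorem~\ref{thm:bipartite}.\qed

\appendix

\section{All Balanced Partitions}\label{app:all}

\begin{theorem}
Let $c$, $\Delta$ and $m$ be as in Theorem~\ref{thm:main}. Whp over
$\bm\varphi\sim\mathfrak F(m,n,\Delta)$, the randomized communication complexity of
$\Search_{\bm\varphi}$ is $\Omega(n)$ for every partition with $|X|,|Y|\ge n/3$.
\end{theorem}

\begin{proof}
In Section~\ref{sec:derive}, the randomness of the partition served only to bound the number of
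unbalanced clauses. Fix a set $U$ of at least $n/3$ variables. By Fact~\ref{fact:hoeffding} with
$t=1/12$, a random clause has fewer than $\Delta/4$ variables in $U$ with probability at most
$\rho\coloneqq e^{-\Delta/72}\le2^{-0.02\Delta}$. Let $s\coloneqq\lceil2^{0.99\Delta}\rceil\ge2n$.
Since $m\le2^{1.005\Delta}$, the probability that some $U$ has $s$ such clauses is at most
\[
  2^n\binom ms\rho^s\le2^n\Bigl(\frac{em\rho}{s}\Bigr)^s
  \le2^n\bigl(e\,2^{-0.005\Delta}\bigr)^s\le2^{n-s}\le2^{-n}.
\]
Outside this event, every partition with $|X|,|Y|\ge n/3$ has at most $2\cdot2^{0.99\Delta}$
unbalanced clauses. A uniform input falsifies one of them with probability at most
$2\cdot2^{-0.01\Delta}$. The balanced clauses are treated exactly as before, because
Lemma~\ref{lem:sparse} does not refer to the partition.
\end{proof}

\section{Formulas on Arbitrary Expanders}\label{app:expander}

Theorem~7 of~\cite{RSSY25} concerns clauses $C_i=A_i\lor B_i$ for which both families of halves are
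$(r_0,\Delta,\alpha\Delta)$-expanders, with $\alpha>0$ a constant. In particular, any $k\le r_0$
halves of the same player contain at least $\alpha\Delta k$ variables. It bounds the success
probability at depth $d=O(r_0\Delta)$ by $d\cdot2^{-\Omega(\Delta)}+e^{-d}$.

To obtain this from Theorem~\ref{thm:bipartite}, let $w=\alpha\Delta\ge8$, let $r_0$ and $d$ be
integers with $1\le d\le wr_0/8$, and take $r=\lceil8d/w\rceil\le\min\{r_0,d\}$. Both families are
$(r,w)$-wide, and $rw/4\ge2d$. The success probability is therefore at most
$\min\{1,\,6d^32^{-w/2}\}+2^{-2d}$. Since $\min\{1,t\}\le t^{1/3}$ for all $t\ge0$, this is at most
$2d\cdot2^{-\alpha\Delta/6}+e^{-d}$.

\end{document}
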